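\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The critical set has positive codimension]
{One-frequency Schr\"odinger operators: an elementary proof that the
critical set has positive codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Avila's theorem that the critical
set of one-frequency analytic Schr\"odinger operators is covered by countably
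many analytic hypersurfaces, for every irrational frequency.  Two observations
account for the simplification.  First, one integration by parts bounds the
Dirichlet energy of $\frac1n\ln\|A_n\|$, and this gives uniform hyperbolicity
on almost every horizontal circle where the Lyapunov exponent is positive.
Second, a single such circle suffices to prove that the equation of the
hypersurface is non-degenerate.  We need neither the continuity of the
Lyapunov exponent nor the characterization of uniform hyperbolicity by
regularity, and we use no rational approximations, large deviation estimates
or Brownian motion.
\end{abstract}


\maketitle

\section{Introduction}

Avila's global theory \cite{A} sorts the energies in the spectrum of a
one-frequency Schr\"odinger operator into three regimes, and its first main
theorem says that the critical regime is rare.  Our purpose is to prove that
theorem from scratch, using only textbook analysis.

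\subsection{One-frequency Schr\"odinger operators}

Fix $\alpha\in\R\smallsetminus\Q$ and $\delta>0$.  Let
$S=\{z\in\C/\Z:|\Im z|<\delta\}$, and let $\T_y$ be the circle $\Im z=y$.
Write $\B$ for the complex Banach space of holomorphic functions on $S$ that
extend continuously to $\overline S$, and $\B_\R=C^\omega_\delta(\R/\Z,\R)$
for the real subspace of those that are real on $\T_0$.  A potential
$v\in\B_\R$ defines an operator on $\ell^2(\Z)$,
\[
(H_{\alpha,v}\psi)_n=\psi_{n+1}+\psi_{n-1}+v(n\alpha)\psi_n.
\]
Its transfer matrices at energy $E$ are obtained by taking $V=E-v$ in the
following definition, which we make for all $V\in\B$ and $n\in\Z$:
\[
A(z)=\begin{pmatrix}V(z)&-1\\1&0\end{pmatrix},\qquad
A_0=\mathrm{id},\qquad A_{n+1}(z)=A(z+n\alpha)A_n(z).
\]
Throughout, matrices carry the Hilbert--Schmidt norm.  For $n\geq1$ the
function $\phi_n=\frac1n\ln\|A_n\|$ is smooth and subharmonic on $S$, and
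$0\leq\phi_n\leq C$ with $C=\sup_S\ln\|A\|$.  By subadditivity, the Lyapunov
exponent
\[
L(V,y)=\lim_{n\to\infty}\int_{\T_y}\phi_n\,dx=\inf_{n\geq1}\int_{\T_y}\phi_n\,dx
\]
exists.  It is non-negative, convex in $y$ by subharmonicity, and even in $y$
when $V\in\B_\R$.

An energy $E$ in the spectrum of $H_{\alpha,v}$ is \emph{supercritical} if
$L(E-v,0)>0$, \emph{subcritical} if $\phi_n\to0$ uniformly on some band
around $\T_0$, and \emph{critical} in the remaining case.

\begin{thm}[Avila {\cite[Theorem 1]{A}}]\label{main}
There are countably many codimension-one analytic submanifolds of
$C^\omega_\delta(\R/\Z,\R)\times\R$ whose union contains every pair $(v,E)$
for which $E$ is critical for $H_{\alpha,v}$.
\end{thm}

As in \cite{A}, such a submanifold need not be closed: near each of its points
it is the zero set of a real analytic function with non-zero derivative.

The proof in \cite{A} has three stages.  The slopes of $L(V,\cdot)$ are shown
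to lie in $2\pi\Z$, by rational approximation and the continuity theorem of
\cite{BJ}, \cite{JKS}.  Next, $L(V,\cdot)$ being positive and affine near $y$
(regularity) is shown to force uniform hyperbolicity on $\T_y$.  This produces
analytic equations for the critical set, and the last stage shows that they
are non-degenerate.  Avila, Jitomirskaya and Sadel \cite{AJS} later reworked
the first two stages, in any dimension, starting from a Brownian motion
estimate.  Another approach to them, through Aubry duality, is due to Ge,
Jitomirskaya, You and Zhou \cite{GJYZ}.  Here the first stage becomes a short
energy estimate, the second is not needed, and the third becomes a computation
with a scalar equation.

\subsection{The Lyapunov exponent on hyperbolic circles}\label{circles}

It is convenient to work with a condition that involves only finitely many
iterates.

\begin{defn}
The circle $\T_y\subset S$ is \emph{hyperbolic} for $V\in\B$ if, for some
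$n\geq1$,
\begin{equation}\label{hyp}
\min_{\T_y}\|A_{2n}\|>3\max_{\T_y}\|A_n\|.
\end{equation}
\end{defn}

This is an open condition on $(V,y)$.  Hence the set $\HH\subset\B\times S$ of
pairs $(V,z)$ such that the circle through $z$ is hyperbolic for $V$ is open.

\begin{thm}\label{ae}
Let $V\in\B$.  For almost every $y$ such that $L(V,y)>0$, the circle $\T_y$
is hyperbolic for $V$.
\end{thm}

Condition \eqref{hyp} implies uniform hyperbolicity in the usual sense.  We
record what we need about the unstable and stable directions.  Identify
$\P\C^2$ with $\C\cup\{\infty\}$, the line through $\binom m1$ corresponding
to $m$.

\begin{thm}\label{dir}
There are holomorphic maps $u,s:\HH\to\C\cup\{\infty\}$, with $u\neq s$ at
every point, such that for fixed $V$ both solve
\begin{equation}\label{ric}
m(z+\alpha)=V(z)-\frac1{m(z)}.
\end{equation}
If $u$ and $s$ are finite on a hyperbolic circle $\T_y$, then they do not
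vanish there, and
\begin{equation}\label{L}
L(V,y)=\int_{\T_y}\ln|u|\,dx.
\end{equation}
\end{thm}

Call $(V,y)$ \emph{good} if $\T_y$ is hyperbolic for $V$ and $u,s$ are finite
on it.  Three facts follow at once.

\begin{enumerate}
\item[(a)] \emph{The good pairs form an open set, on which $L$ is real
analytic in $V$.}  Openness is clear.  Near a good pair $(V_*,y)$, the
difference $L(V,y)-L(V_*,y)$ is the real part of the holomorphic function
$V\mapsto\int_{\T_y}\log\big(u(V,z)/u(V_*,z)\big)\,dx$.

\item[(b)] \emph{On the good set, $\partial_yL$ is locally constant with
values in $2\pi\Z$.}  Indeed, if $\deg$ denotes the winding number around $0$,
then \eqref{L} gives
\begin{equation}\label{slope}
\partial_yL(V,y)=\Re\int_{\T_y}i\,\frac{u'}u\,dx=-2\pi\deg(u|_{\T_y}).
\end{equation}

\item[(c)] \emph{For fixed $V$, the good heights $y$ are dense in
$\{y:L(V,y)>0\}$.}  The hyperbolic heights form an open set, which is dense
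there by Theorem \ref{ae}.  On an annulus made of hyperbolic circles, neither
$u$ nor $s$ is identically $\infty$, since \eqref{ric} sends $\infty$ to a
finite value.  So their poles are isolated, and a small change of $y$ avoids
them.
\end{enumerate}

\begin{cor}[Quantization]\label{quant}
For each $V\in\B$ there are $y_0>0$ and $\omega(V)\in\Z$ such that
$L(V,y)=L(V,0)+2\pi\omega(V)y$ for $0\leq y\leq y_0$.
\end{cor}

\begin{proof}
Being convex and non-negative, $L(V,\cdot)$ is either identically zero or
positive on a small interval $(0,y_0)$.  In the second case its right
derivative on $(0,y_0)$ is non-decreasing and bounded below, and it lies in
$2\pi\Z$ on a dense set, by (b) and (c).  It is therefore constant once $y_0$
is small enough.
\end{proof}

\subsection{Codimension of the critical set}

The remaining ingredient says that real perturbations change the Lyapunov
exponent of a good circle to first order, unless the slope there is zero.

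\begin{thm}\label{sub}
Let $V\in\B_\R$ and $y>0$.  If $(V,y)$ is good and $\partial_yL(V,y)\neq0$,
then the restriction of $L(\cdot,y)$ to $\B_\R$ has non-zero derivative at
$V$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
For $y\in\Q\cap(0,\delta)$ and an integer $j\geq1$, let
\[
Z_{y,j}=\{V\in\B_\R:\ (V,y)\text{ is good},\ \ \partial_yL(V,y)=2\pi j,\ \
L(V,y)=2\pi jy\}.
\]
By (a), (b) and Theorem \ref{sub}, the first two conditions define an open
subset of $\B_\R$ on which $L(\cdot,y)$ is an analytic submersion.  So
$Z_{y,j}$ is a codimension-one analytic submanifold, possibly empty.  The same
is true of its preimage under the bounded linear surjection
$(v,E)\mapsto E-v$.

Let $E$ be critical for $H_{\alpha,v}$, and put $V=E-v$.  Then $L(V,0)=0$, and
Corollary \ref{quant} gives $L(V,y)=2\pi j|y|$ for $|y|\leq y_0$, with an
integer $j\geq0$.  If $j$ were zero, $\phi_n$ would tend to $0$ in $L^1$ on
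the band $|\Im z|<y_0$.  By the sub-mean value inequality it would do so
uniformly on a narrower band, and $E$ would be subcritical.  Thus $j\geq1$.
By (a) and (c), the good heights are open and dense in $(0,y_0)$, so one of
them, $y$, is rational.  Then $V\in Z_{y,j}$.
\end{proof}

\subsection{Further comments}

The plan of the proof is Avila's: move off the real axis, read the slope as a
winding number, and take the analytic equation from there.  So is the idea
behind Theorem \ref{sub}, that a vanishing derivative forces a symmetry of
Fourier coefficients, which continues $u$ to the real axis with non-real
values \cite[\S4]{A}.  That argument starts from hyperbolicity on a whole
half-band $0<\Im z<y_0$, which is why it needs the regularity criterion
\cite[Theorem 6]{A}.  We observe that the symmetry can be used on one circle,
and we do not reprove that criterion.  We also replace the final conjugacy to
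rotations by the argument principle.

The closest earlier work is \cite{AJS}.  Theorem \ref{ae} is in substance a
special case of \cite[Lemma 4.1]{AJS}, and the comparison of the scales $n$
and $2n$ is taken from there; it goes back to the avalanche principle
\cite{GS}.  The proof in \cite{AJS} combines continued fractions with hitting
probabilities for Brownian motion, estimated through capacities.  Ours uses
Caccioppoli's inequality and Fatou's lemma instead.  These tools are
classical, but we have not seen them applied to this question.  No novelty is
claimed for the deduction of Corollary \ref{quant}.

Theorem \ref{dir} is standard, and is proved here for completeness.  Our proof
is a quantitative form of the familiar criterion that uniform hyperbolicity
means absence of bounded orbits (see \cite{DFLY}).  A relative of Lemma
\ref{three}, with the trace in place of the norm, appears in the proof of
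\cite[Lemma 3.1]{GJ}.  The function $g$ of Section \ref{secsub} is, up to a
sign and a shift, the diagonal Green's function.  The identities \eqref{id}
are classical, and \eqref{der} is the Schr\"odinger case of the derivative
formula in \cite[\S3.2]{A}.

\subsection{Outline of the rest of the paper}

Sections \ref{secae}, \ref{secdir} and \ref{secsub} prove Theorems \ref{ae},
\ref{dir} and \ref{sub}.  They rely on none of the works just cited.  The
appendix, which is not needed for Theorem \ref{main}, recovers the stratified
analyticity of the Lyapunov exponent in the potential and the energy.

\section{Existence of hyperbolic circles: proof of Theorem \ref{ae}}
\label{secae}

Since $\phi_n\geq0$ and $\Delta\phi_n\geq0$, we have
$\Delta(\phi_n^2)\geq2|\nabla\phi_n|^2$.  Let $I\subset(-\delta,\delta)$ be a
compact interval.  Choose a smooth $\chi=\chi(y)\geq0$, compactly supported in
$(-\delta,\delta)$ and equal to $1$ on $I$.  Integration by parts gives a
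bound independent of $n$:
\[
2\int_S\chi\,|\nabla\phi_n|^2\leq\int_S\chi\,\Delta(\phi_n^2)
=\int_S\chi''\phi_n^2\leq C^2\int|\chi''|\,dy.
\]
So the functions
\[
D_n(y)=\int_{\T_y}\big(|\partial_x\phi_n|^2+|\partial_x\phi_{2n}|^2\big)\,dx
\]
are bounded in $L^1(I)$.  By Fatou's lemma, and since $I$ is arbitrary,
$\liminf_nD_n(y)<\infty$ for almost every $y$.

Fix such a $y$, and let $n\to\infty$ along a sequence on which $D_n(y)$ is
bounded.  By Cauchy--Schwarz, $\phi_n$ and $\phi_{2n}$ are uniformly
$\frac12$-H\"older on $\T_y$.  Passing to a subsequence, we may assume that
both converge uniformly on $\T_y$.  From
$A_n(z+\alpha)=A(z+n\alpha)A_n(z)A(z)^{-1}$ and $\|A^{-1}\|=\|A\|$ we get
\[
|\phi_n(z+\alpha)-\phi_n(z)|\leq2C/n.
\]
The two limits are thus continuous and invariant under an irrational rotation.
Each is therefore constant, equal to its mean $L=L(V,y)$.  In other words,
uniformly on $\T_y$ and along our subsequence,
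\[
\|A_n\|=e^{n(L+o(1))},\qquad\|A_{2n}\|=e^{2n(L+o(1))}.
\]
If $L>0$, then \eqref{hyp} holds for large $n$ in the subsequence.\qed

\section{Invariant directions: proof of Theorem \ref{dir}}\label{secdir}

\begin{lemma}\label{three}
For $M,N\in\SL(2,\C)$ and $\xi\in\C^2$,
\[
\|NM\|\,\|\xi\|\leq\|M\|\,\|N\xi\|+\|N\|\,\|M^{-1}\xi\|.
\]
\end{lemma}

\begin{proof}
After scaling $\xi$ and replacing $(M,N,\xi)$ by $(U^{-1}M,NU,U^{-1}\xi)$ with
$U\in\mathrm{SU}(2)$, we may assume $\xi=\binom10$.  Write $NM=c_1r_1+c_2r_2$,
where $c_i$ are the columns of $N$ and $r_i$ the rows of $M$.  It remains to
note that $c_1=N\xi$ and $\|r_2\|=\|M^{-1}\xi\|$.
\end{proof}

Fix $(V_0,z_0)\in\HH$, and a neighborhood $W$ of it on which \eqref{hyp} holds
with one and the same $n$.  For $(V,z)\in W$, $\xi\in\C^2$ and $k\in\Z$, put
$M_k=A_n(z+kn\alpha)$ and $\xi_k=A_{kn}(z)\xi$, so that $\xi_{k+1}=M_k\xi_k$.
Lemma \ref{three}, applied to $(M_{k-1},M_k,\xi_k)$, and \eqref{hyp} give
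\begin{equation}\label{conv}
3\|\xi_k\|\leq\|\xi_{k-1}\|+\|\xi_{k+1}\|.
\end{equation}
Thus $\|\xi_{k+1}\|\leq\|\xi_k\|$ implies $\|\xi_k\|\leq\frac12\|\xi_{k-1}\|$.
By downward induction, for $k\geq0$,
\begin{equation}\label{decay}
\|\xi_{k+1}\|\leq\|\xi_k\|\quad\Longrightarrow\quad
\|\xi_l\|\leq2^{-l}\|\xi\|\ \text{ for }0\leq l\leq k.
\end{equation}

Since $3\|M_{k+1}\|<\|M_{k+1}M_k\|$, we have $\|M_k\|>3$, so the smaller
singular value of $M_k$ is less than $\frac12$.  Choose unit vectors $e_k$
with $\|M_ke_k\|\leq\frac12$ at the point $(V_0,z_0)$.  The $M_k$ are
horizontal translates of one function, hence equicontinuous at $(V_0,z_0)$.
Shrinking $W$, we get $\|M_ke_k\|\leq1$ on $W$ for all $k$.

Let $s_k$ be the line through $A_{kn}(z)^{-1}e_k$.  It depends holomorphically
on $(V,z)\in W$, and \eqref{decay} applies to its vectors.  So if $\xi\in s_k$
and $\xi'\in s_{k'}$ are unit vectors, with $0\leq k\leq k'$, then
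\[
|\det(\xi,\xi')|=|\det(\xi_k,\xi'_k)|\leq4^{-k}.
\]
The left side is the chordal distance between the two lines.  Hence $s_k$
converges uniformly on $W$ to a holomorphic map $s$, and
$\|\xi_l\|\leq2^{-l}\|\xi\|$ for all $\xi\in s$ and $l\geq0$.

As determinants are preserved, $s$ is the only line whose vectors satisfy
$A_l(z)\xi\to0$ as $l\to+\infty$.  It is therefore well defined on all of
$\HH$ and invariant under the cocycle, and invariance is equation \eqref{ric}.
Reversing time gives a holomorphic invariant line $u$ whose vectors tend to
$0$ as $l\to-\infty$.  If $u=s$ at some point, then some sequence $\|\xi_k\|$
attains a positive maximum, contrary to \eqref{conv}.

Finally, suppose that $u$ and $s$ are finite on $\T_y$.  By \eqref{ric} they
have no zeros there, and
\[
A(z)B(z)=B(z+\alpha)\begin{pmatrix}u(z)&0\\0&s(z)\end{pmatrix},\qquad
\text{where }B=\begin{pmatrix}u&s\\1&1\end{pmatrix}.
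\]
Since $B$ is continuous and invertible on $\T_y$, unique ergodicity of the
rotation shows that $L(V,y)$ is the larger of $\int_{\T_y}\ln|u|\,dx$ and
$\int_{\T_y}\ln|s|\,dx$.  Backward decay along $u$ makes the first integral
non-negative, and forward decay along $s$ makes the second non-positive.  This
proves \eqref{L}.\qed

\section{Non-vanishing of the derivative: proof of Theorem \ref{sub}}
\label{secsub}

Choose $\eta>0$ so small that $(V,t)$ is good for $|t-y|<\eta$, and work on
the annulus $|\Im z-y|<\eta$.  Write $f^+(z)=f(z+\alpha)$, and define
holomorphic functions
\[
g=\frac1{u-s},\qquad p=\frac{u+s}{u-s}.
\]
Subtracting and adding the equations $u^+=V-1/u$ and $s^+=V-1/s$, we find
\begin{equation}\label{id}
g^+=usg,\qquad p^++p=2Vg^+,\qquad p^2-1=4gg^+,\qquad u=\frac{1+p}{2g}.
\end{equation}

\subsection{The derivative}

Let $w\in\B$, and let $\dot u$ be the derivative of $u(V+tw,\cdot)$ at $t=0$.
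By \eqref{ric}, $\dot u^+=w+\dot u/u^2$.  Multiply by $g^+=usg$ and use
$sg/u=g-1/u$ to get
\[
\dot u/u=wg^++g\dot u-(g\dot u)^+.
\]
The last two terms have the same integral over $\T_y$, so \eqref{L} yields
\begin{equation}\label{der}
\frac d{dt}\Big|_{t=0}L(V+tw,y)=\Re\int_{\T_y}wg^+\,dx.
\end{equation}
Assume from now on that \eqref{der} vanishes for every $w\in\B_\R$.  By
\eqref{slope}, it is enough to show that $\deg(u|_{\T_y})=0$.

\subsection{Continuation to the real axis}

A holomorphic function on our annulus has a Laurent expansion
$f(z)=\sum_kf_ke^{2\pi ikz}$.  Call $f$ \emph{imaginary} if
$f_{-k}=-\overline{f_k}$ for all $k$.  In that case the series, which
converges absolutely on $\T_t$ for $|t-y|<\eta$, also converges absolutely on
$\T_{-t}$, and hence uniformly between the two circles.  It follows that $f$
is imaginary if and only if it extends holomorphically to the whole band
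$|\Im z|<y+\eta$ with purely imaginary values on $\T_0$.

Take $w=ae^{-2\pi ikz}+\overline ae^{2\pi ikz}$ in \eqref{der}.  We obtain
$\Re\big(a\big((g^+)_k+\overline{(g^+)_{-k}}\big)\big)=0$ for all $a\in\C$ and
$k\in\Z$, so $g^+$ is imaginary.  Then so are $g$ and, because $V$ is real,
$Vg^+$.  The second identity in \eqref{id} reads
\[
(1+e^{2\pi ik\alpha})\,p_k=2\,(Vg^+)_k.
\]
The factor on the left is non-zero since $\alpha$ is irrational, and it turns
into its conjugate when $k$ is replaced by $-k$.  Hence $p$ is imaginary too.
(No small divisor estimate is needed, as $p$ is already known to be
holomorphic on the annulus.)

Thus $u=(1+p)/(2g)$ extends meromorphically to $|\Im z|<y+\eta$.  By analytic
continuation, equation \eqref{ric} for $u$ and the identity $p^2-1=4gg^+$ hold
on this band.

\subsection{The winding number}

On $\T_0$ we have $4gg^+=p^2-1\leq-1$, so $g$ has no zeros there.  Moreover,
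$p/(2g)$ is real on $\T_0$, while $1/(2g)$ is purely imaginary and non-zero.
Hence $u$ is finite and never real on $\T_0$, and $\deg(u|_{\T_0})=0$.

By \eqref{ric}, $u$ has a zero of order $k$ at $z$ exactly when it has a pole
of order $k$ at $z+\alpha$.  So $u$ has as many zeros as poles in
$0<\Im z<y$, counted with multiplicity.  The argument principle gives
$\deg(u|_{\T_y})=\deg(u|_{\T_0})=0$.\qed

\appendix

\section{Stratified analyticity}

For $V\in\B_\R$ we have $\omega(V)\geq0$, by evenness and convexity.  Put
$X_0=\B_\R$, let $X_1$ be the set where $L(V,0)=0$ or $\omega(V)\geq1$, and
let $X_k=\{\omega\geq k-1\}$ for $k\geq2$.  These sets decrease and have empty
intersection.  The following statement gives \cite[Theorems 2 and 3]{A} by
restriction to analytic families; the continuity in it is due to \cite{BJ}.

\begin{thm}
Each $X_k$ is closed.  The function $V\mapsto L(V,0)$ is continuous on
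$\B_\R$, and on each $X_k\smallsetminus X_{k+1}$ it is locally the restriction
of a real analytic function.
\end{thm}

\begin{proof}
Fix $V_*\in\B_\R$ and let $j=\omega(V_*)$.

Suppose first that $j>0$ or $L(V_*,0)>0$.  By (c) and Corollary \ref{quant},
there are arbitrarily small good heights $y>0$ with
$\partial_yL(V_*,y)=2\pi j$.  For each of them and for $V$ near $V_*$, the
pair $(V,y)$ is good and has the same slope, by (a) and (b).  Convexity then
gives $\omega(V)\leq j$ and
\[
L(V,y)-2\pi jy\leq L(V,0)\leq L(V,y),
\]
with equality on the left when $\omega(V)=j$.  By (a), $L(\cdot,0)$ is
therefore continuous at $V_*$, and agrees with an analytic function on
$\{\omega=j\}$ near $V_*$.  The case $j=0$ shows that
$X_0\smallsetminus X_1$ is open.

Suppose now that $j=0$ and $L(V_*,0)=0$, that is,
$V_*\in X_1\smallsetminus X_2$.  Then $L(V_*,y)=0$ for some $y>0$.  As an
infimum of continuous functions, $L(\cdot,y)$ is upper semicontinuous, so
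$0\leq L(V,0)\leq L(V,y)\to0$ as $V\to V_*$.  Once $L(V,y)<2\pi y$, we must
have $\omega(V)=0$.

In both cases $\omega$ is upper semicontinuous at $V_*$, so $X_k$ is closed
for $k\geq2$.  Finally, $L(\cdot,0)$ vanishes identically on
$X_1\smallsetminus X_2$.
\end{proof}

\end{document}
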